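\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Genealogies in adaptation to a random environmental change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An asexual population of size $N$ follows a phenotypic optimum that moves at random. Generations are discrete, selection and mutation are Gaussian, and no parameter is rescaled with $N$. We determine the genealogy of a sample as $N\to\infty$, conditionally on the environment. Mild fluctuations give Kingman's coalescent on a time scale of order $N$. For Gaussian fluctuations there is an explicit critical variance, above which the limit is a Beta$(2-\alpha,\alpha)$-coalescent on the time scale $N^{\alpha-1+o(1)}$, with an explicit $\alpha\in(1,2)$. Independent shocks with tails $\exp(-|x|^\gamma)$, $1<\gamma<2$, give the Bolthausen--Sznitman coalescent on a time scale $N^{o(1)}$, however small their amplitude. In all three regimes, at any depth in the tree, a sampled lineage is locally an autoregressive process around a weighted average of past and future optima. The proof places a spine in the interacting population and reads the whole tree from the reproductive value along one lineage.
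\end{abstract}

\noindent Keywords: moving optimum, random environment, ancestral lineage, spine, reproductive value, $\Lambda$-coalescent, effective population size.

\section{Introduction}

Natural environments seldom change at a steady pace. Since \cite{LGW,BL,LS}, models of adaptation to a moving optimum have therefore combined a trend with random fluctuations, and the resulting dynamics of an infinite population are well understood \cite{RPBM}. Less is known about ancestry. For an optimum moving at constant speed, Calvez, Henry, M\'el\'eard and Tran \cite{CHMT} proved that the traits along a sampled lineage form an Ornstein--Uhlenbeck process centred at the optimum, although the population lags behind it (see also \cite{FGP,HMT}). Their result concerns one lineage on a bounded time interval. They leave open the behaviour over long times and the coalescence of several lineages, which together determine neutral genetic diversity. We answer both questions in a Wright--Fisher version of the model, for an optimum that moves at random. The fluctuations turn out to decide both the depth and the shape of the tree.

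\medskip
Generation $t\ge0$ consists of $N$ individuals with traits $X^1_t,\dots,X^N_t\in\R$. The fitness of trait $x$ is
\[
G_t(x)=\exp\big(-(x-\theta_t)^2/2\big).
\]
Independently, each individual of generation $t+1$ chooses a parent with probability proportional to its fitness, and inherits the parental trait plus an $\cN(0,\sigma^2)$ mutation, where $\sigma>0$. The optimum $(\theta_t)_{t\in\Z}$ has stationary, ergodic and integrable increments $\Delta_t=\theta_t-\theta_{t-1}$, with mean $\bar\Delta$. By translation we may take $\theta_0=0$. Define $r\in(0,1)$, $a$ and $\tau$ by
\[
r+\frac1r=2+\sigma^2,\qquad a=\frac r{1+r},\qquad \tau^2=\frac{1-r}{1+r}.
\]
An infinite population at equilibrium has the trait distribution
\[
F_t=\cN\Big(m_t,\frac{1-r}r\Big),\qquad m_t=(1-r)\sum_{k\ge0}r^k\theta_{t-1-k}.
\]
As in \cite{CHMT} we start at equilibrium: given $\theta$, the traits of generation $0$ are independent with law $F_0$.

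The environment acts on ancestry through a smoothed optimum $\bar\theta_t$ and through a multiple $d_t$ of its velocity:
\[
\bar\theta_t=\tau^2\sum_{k\in\Z}r^{|k|}\theta_{t+k},\qquad d_t=\frac1{\sqrt{1-r^2}}\sum_{k\in\Z}r^{|k|}\Delta_{t+k}.
\]
Let $(Y_t)_{t\in\Z}$ be a centred Gaussian sequence with covariance $r^{|t-u|}$, independent of $\theta$. We write $\bP$ for the law of $(\theta,Y)$, and define the effective size $N_e$ by
\begin{equation}\label{eq:Ne}
\frac1{N_e}=\bE\Big[\frac{NH}{(N+H)^2}\Big],\qquad H=\frac1{\sqrt a}\exp\Big(\frac{a(Y_0+d_0)^2-Y_0^2}2\Big).
\end{equation}

In the $\Lambda$-coalescent \cite{Pitman,Sagitov}, any given $k$ blocks among $n$ merge at rate $\int_0^1z^{k-2}(1-z)^{n-k}\Lambda(dz)$. Kingman's coalescent corresponds to $\Lambda=\delta_0$, and the Bolthausen--Sznitman coalescent to the uniform law. Fix $s_0>0$ and sample $n$ distinct individuals uniformly in generation $T=\lceil s_0N_e\rceil$. For $s\le s_0$, let $\Pi^N_s$ be the partition of the sample according to ancestors $\lfloor sN_e\rfloor$ generations earlier. We say that \emph{the genealogy converges} to a coalescent if, for all $n$ and $s_0$, the finite-dimensional distributions of $\Pi^N$ given $\theta$ converge in probability to those of that coalescent.

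\begin{thm}\label{thm:main}
Let $N\to\infty$, with $\sigma$ and the law of $\theta$ fixed.
\begin{enumerate}
\item[(i)] Suppose that $\bE[e^{\kappa d_0^2}]<\infty$ for some $\kappa>r/(2+r)$. Then the genealogy converges to Kingman's coalescent, and
\[
\frac N{N_e}\longrightarrow\frac{1+r}{\sqrt{r(2+r)}}\;\bE\Big[\exp\Big(\frac{r\,d_0^2}{2+r}\Big)\Big].
\]
\item[(ii)] Suppose that $\theta$ is Gaussian. Let $V$ be the variance of $d_0$ and $V_c=(2+r)/(2r)$. If $V<V_c$, then (i) applies. If $V\ge V_c$, assume that the correlations $\varrho_k$ of $d_0$ and $d_k$ satisfy
\begin{equation}\label{eq:corr}
\sum_{k\ge1}|\varrho_k|<\infty\qquad\text{and}\qquad \varrho_k\ge r^k-1\quad(k\ge1),
\end{equation}
and let $\alpha\in(1,2]$ solve
\begin{equation}\label{eq:alpha}
rV\alpha(\alpha-1)=\alpha+r .
\end{equation}
For $V>V_c$ the genealogy converges to the $\mathrm{Beta}(2-\alpha,\alpha)$-coalescent and, for some $C_1,C_2>0$,
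\[
N_e\sim C_1N^{\alpha-1}\sqrt{\log N}\,\exp\big(-C_2|\bar\Delta|\sqrt{\log N}\big).
\]
For $V=V_c$ it converges to Kingman's coalescent, with $N_e=N^{1-o(1)}$ and $N_e/N\to0$.
\item[(iii)] Suppose that the $\Delta_t$ are independent with density proportional to $\exp(-|(x-\bar\Delta)/\beta|^\gamma)$, where $\beta>0$ and $1<\gamma<2$. Then the genealogy converges to the Bolthausen--Sznitman coalescent, and $\log N_e\sim C_3(\log N)^{\gamma/2}$ for some $C_3>0$.
\end{enumerate}
In each case, fix $k$ and let $t=t_N\in[\log^2N,T-\log^2N]$. Given $\theta$, the total variation distance between the law of the ancestral traits of a sampled individual in generations $t-k,\dots,t$ and the law of $(\bar\theta_u+\tau Y_u)_{t-k\le u\le t}$ tends to $0$ in probability.
\end{thm}

The three regimes all occur when the optimum is a random walk with steps of density proportional to $\exp(-|(x-\bar\Delta)/\beta|^\gamma)$. The limit is Kingman's coalescent for $\gamma>2$ and the Bolthausen--Sznitman coalescent for $1<\gamma<2$, whatever the amplitude. For $\gamma=2$ we have $V=\mathrm{Var}(\Delta_0)(1+r^2)/(1-r^2)^2$, so multiple mergers appear exactly when
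\[
\mathrm{Var}(\Delta_0)>\frac{(2+r)(1+r)^2}{2(1+r^2)}\,\sigma^2 .
\]
The threshold lies between $\sigma^2$ and $3\sigma^2$, and is equivalent to $3\sigma^2$ for small mutations. Every $\alpha\in(1,2)$ is attained as the variance grows. The trend $\bar\Delta$ shortens the tree but does not affect its limiting shape.

Condition \eqref{eq:corr} excludes long memory and strong oscillations. It clearly holds when the increments have nonnegative summable covariances. It holds for a trend plus white noise, as in \cite{BL}, since then $\varrho_k=r^k-kr^{k-1}(1-r^2)/2$ and $kr^{k-1}(1-r)\le1$. It is also preserved by independent sums.

For $\theta_t=\bar\Delta t$ we have $\bar\theta_t=\theta_t$. Moreover $1-r\sim\sigma$ and $\tau^2\sim\sigma/2$ as $\sigma\to0$, so $\tau Y$ is the discrete counterpart of the process found in \cite{CHMT}. Note also that the limits in Theorem \ref{thm:main} do not depend on the realization of $\theta$. Two populations exposed to the same environment therefore have asymptotically independent genealogies, even though this environment causes the multiple mergers. The theorem does not cover the continuous-time logistic model of \cite{CHMT}, nor shocks with $\gamma\le1$.

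\medskip
Here is the idea of the proof. We weight each individual by its reproductive value, that is, its long-term contribution to an infinite population. One generation then resembles a neutral step with independent weights, whose size-biased law is that of $H$. Although fitness is bounded, $H$ has a heavy tail in cases (ii) and (iii). Multiple mergers occur in the exceptional generations where $|d_t|$ is of order $\sqrt{\log N}$ and one individual, far ahead of the others, outweighs a positive fraction of the population. A law of large numbers at typical times says nothing about these generations. To study them we view the interacting population from a spine. Conditionally on the path of the spine, first moment bounds show that the rest of the population still follows the deterministic dynamics. What remains is a large deviation problem for the pair $(Y,d)$.

\medskip
Several lines of work are related to ours. For a constant speed, pairwise coalescence times were studied numerically in \cite{FGP}, and the effect of a finite size on the lag is analysed in \cite{HFOC} by a cut-off approximation. Kingman limits for non-neutral Wright--Fisher models are proved in \cite{KJJS}, on a random clock and under conditions that are verified for strongly mixing models. The expression of an effective size through the second moment of the reproductive value, as in (i), is a known principle \cite{BE,FSTT}. The main content of Theorem \ref{thm:main} lies in (ii) and (iii).

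The same family of coalescents arises in neutral models when heavy-tailed offspring numbers or independent heavy-tailed fitnesses are assumed from the outset \cite{Sch03,Cortines,HM}. It also arises in travelling waves, where the Bolthausen--Sznitman coalescent describes pulled fronts and rapid adaptation \cite{BDMM,NH,BBS,Sch17}, and Beta-coalescents are associated with semi-pushed fronts \cite{BHK,Tourniaire,FST}. Selection in a random environment has been related to multiple mergers in two-type models \cite{GSW}. We know of no earlier result in which the fluctuations of an optimum produce this transition.

Our change of measure is the size-biasing of \cite{LPP}, in the form that underlies conditional particle filters \cite{ADH}. Spines for other interacting populations are developed in \cite{Bansaye,AFS}. The idea of freezing the interaction at its equilibrium value comes from \cite{CHMT}.

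\medskip
Section \ref{sec:model} introduces reproductive values and states a convergence criterion for general Wright--Fisher models with selection. Section \ref{sec:spine} proves the criterion, and Section \ref{sec:env} checks it in the three regimes. Two elementary lemmas are proved in the appendix. The letters $C$ and $c$ denote positive constants, independent of $N$ and of the generation, that may change from line to line.

\section{The population process and its reproductive values}\label{sec:model}

Until the end of Section \ref{sec:spine} the environment is fixed, and $\P$ denotes probability given the environment.

\subsection{The infinite population and its typical lineage}

We allow any measurable trait space, fitness functions $G_t>0$ and mutation kernel $M$. Suppose that we are given probability measures $F_t$ and functions $h_t>0$, for $t\in\Z$, such that for all $\varphi\ge0$
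\begin{equation}\label{eq:eigen}
F_t(G_tM\varphi)=F_t(G_t)F_{t+1}(\varphi),\qquad G_t\,Mh_{t+1}=F_t(G_t)\,h_t,\qquad F_t(h_t)=1 .
\end{equation}
Generation $0$ is an independent sample from $F_0$. We call $h_t$ the \emph{reproductive value}. Set
\[
\pi_t=h_tF_t,\qquad P_t(x,dx')=\frac{M(x,dx')h_t(x')}{Mh_t(x)},\qquad P_{u,t}=P_{u+1}\cdots P_t,\qquad g_{u,t}=P_{u,t}(1/h_t).
\]
Then $\pi_{t-1}P_t=\pi_t$ and $\pi_u(g_{u,t})=1$. The \emph{typical lineage} $(\xi_t)_{t\in\Z}$ is the Markov chain with kernels $P_t$ and marginals $\pi_t$. In the infinite population, $h_ug_{u,t}(x)$ is the mean number of descendants in generation $t$ of an individual of trait $x$ in generation $u$.

\begin{prop}\label{prop:gauss}
For the moving optimum, \eqref{eq:eigen} has a solution with the measures $F_t$ of the introduction. In the coordinate $y=(x-\bar\theta_t)/\tau$ the typical lineage is $Y$, and
\[
h_t(y)=a^{-1/2}e^{Q(y,d_t)/2},\qquad\text{where } Q(y,d)=a(y+d)^2-y^2 .
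\]
With $\rho=r^{t-u}$, the function $g_{u,t}$ is the density of $\cN(-\rho d_t,1+\rho^2/r)$ with respect to $\pi=\cN(0,1)$. In particular
\begin{equation}\label{eq:gbound}
g_{u,t}(y)\le e^{-Q(y,\rho d_t)/2}\le e^{y^2/2}\qquad\text{and}\qquad g_{u,t}(y)\le e^{C\rho(y^2+d_t^2)} .
\end{equation}
\end{prop}

\begin{proof}
These are the computations of the Kalman filter and smoother. Note that $\sigma^2=(1-r)^2/r$. Selection turns $F_t$ into $\cN(rm_t+(1-r)\theta_t,1-r)$, and mutation then gives $F_{t+1}$. Let $m^*_t=(1-r)\sum_{k\ge0}r^k\theta_{t+k}$, and take $h_t$ proportional to $\exp(-(x-m^*_t)^2/(2(1-r)))$ with $F_t(h_t)=1$. The same computation shows that $G_tMh_{t+1}$ is proportional to $h_t$. Integrating against $F_t$ identifies the constant.

The law $\pi_t$ is Gaussian with variance $\tau^2$ and mean $(rm_t+m^*_t)/(1+r)=\bar\theta_t$, and $P_t(x,\cdot)=\cN(rx+(1-r)m^*_t,(1-r)^2)$. Thus $\xi$ has the law of $\bar\theta+\tau Y$. Since $m_t^*-m_t=\sum_kr^{|k|}\Delta_{t+k}$, we have $F_t=\cN(-d_t,1/a)$ in the new coordinate, which gives $h_t=d\pi/dF_t$. As $Y$ is reversible, $g_{u,t}\pi$ is the image of $F_t$ after $t-u$ steps of $Y$. The bounds follow from $1\le1+\rho^2/r\le1/a$.
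\end{proof}

\subsection{A criterion bearing on a single lineage}

Let $T$ and $L$ be integers depending on $N$, with $L\to\infty$ and $L/T\to0$. A sequence is \emph{negligible} if it is $o(L^{-k})$ for every $k$. Fix a negligible sequence $\eps\ge1/N$, and put
\[
\bar g_{u,t}=1+g_{u,t},\qquad x_t=\frac{h_t(\xi_t)}N,\qquad B_t=\sum_{t-L\le u<t}\bar g_{u,t}(\xi_u).
\]
Let $\cE_t$ be the event, determined by $\xi_{t-3L},\dots,\xi_t$, on which for all $t-2L<u<t$
\begin{align}
B_u\,x_u\,\bar g_{u,t}(\xi_u)&\le\eps,\tag{E1}\\
\int\bar g_{u,t}(x)\Big(1\wedge\frac{B_u\,h_u(x)\,\bar g_{u,t}(x)}N\Big)\pi_u(dx)&\le\eps,\tag{E2}\\
\pi_t(1\wedge h_t/N)&\le\eps.\tag{E3}
\end{align}
Roughly, (E1) says that no recent ancestor on the lineage has macroscopic weight, and (E2) and (E3) say the same of the rest of the population. No restriction is put on $x_t$ itself. Define a measure $\Lambda_t$ on $[0,1]$ by
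\[
\Lambda_t(\varphi)=\E\Big[\frac{x_t}{(1+x_t)^2}\,\varphi\Big(\frac{x_t}{1+x_t}\Big)\Big].
\]
Our hypotheses are the following.
\begin{itemize}
\item[(H1)] There are sets $K_u$ such that, with probability tending to one, generation $u$ lies in $K_u$ for all $0\le u\le T$. Moreover, for $L\le u\le t\le T$ and $x\in K_{u-L}$,
\[
\int\bar g_{u,t}\,d\,|P_{u-L,u}(x,\cdot)-\pi_u|\le\eps/T .
\]
\item[(H2)] For some finite measure $\Lambda$ and every $s\in[0,1]$, $\sum_{0\le t\le sT}\Lambda_t\to s\Lambda$ weakly. Moreover $\sum_{t=0}^T\E[1\wedge x_t]\le L$.
\item[(H3)] $\P(\cE_T)\to1$, and $\sum_{t=0}^T\E[1\wedge B_tx_t;\cE_t^c]$ is negligible.
\end{itemize}

\begin{thm}\label{thm:crit}
Assume (H1)--(H3), and sample $n$ distinct individuals uniformly in generation $T$. If $t_1,\dots,t_k\ge0$ satisfy $(T-t_j)/T\to s_j$ with $s_1>\dots>s_k>0$, then the partitions of the sample according to ancestors in generations $t_1,\dots,t_k$ converge jointly in law to the $\Lambda$-coalescent at times $s_1,\dots,s_k$.

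Furthermore, uniformly in $L\le t\le T-L$, the law of the ancestral traits of a sampled individual in generations $t-L,\dots,t$ is within $o(1)$ of that of $(\xi_{t-L},\dots,\xi_t)$ in total variation.
\end{thm}

\subsection{The weighted population}

Let $(\cF_t)$ be the filtration of the population and its pedigree. For $t\ge0$ set
\[
\omega^i_t=\frac{h_t(X^i_t)}{\sum_jh_t(X^j_t)},\qquad \mu_t=\sum_i\omega^i_t\,\delta_{X^i_t}.
\]
Let $\mu_t=\pi_t$ for $t<0$, and $b_t=\mu_{t-1}P_t(1/h_t)$ for all $t$. By \eqref{eq:eigen}, for $t\ge1$ the measure $\mu_{t-1}P_t$ is proportional to $h_t\sum_jG_{t-1}(X^j_{t-1})M(X^j_{t-1},\cdot)$. Hence, given $\cF_{t-1}$, the individuals of generation $t\ge0$ are independent with law
\begin{equation}\label{eq:law}
\frac1{b_th_t}\,\mu_{t-1}P_t .
\end{equation}
We define
\[
y^i_t=\frac{b_th_t(X^i_t)}N,\qquad S_t=\sum_iy^i_t,\qquad w_t=\mu_{t-1}P_t\Big(1\wedge\frac{b_th_t}N\Big),
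\]
with $S_t=1$ for $t<0$. Then $\omega^i_t=y^i_t/S_t$, and
\begin{equation}\label{eq:mean}
\E[y^i_t\varphi(X^i_t)\mid\cF_{t-1}]=\frac1N\mu_{t-1}P_t\varphi,\qquad w_t=\sum_i\E[y^i_t\wedge(y^i_t)^2\mid\cF_{t-1}].
\end{equation}
The interaction is carried by $b_t$, which equals $1$ in the infinite population.

\begin{lem}\label{lem:sum}
Let $\zeta_i\ge0$ be finitely many independent random variables, $S=\sum\zeta_i$ and $w=\sum\E[\zeta_i\wedge\zeta_i^2]\le1$. Then $\E|S-\E S|\le3\sqrt w$, and $\P(S\le\E S-\delta)\le Cw^2/\delta^4$ for $\delta>0$.
\end{lem}

To follow ancestry, we give the individuals of some generation $s$ labels in a fixed finite set $\mathsf A$. Labels may depend on the past and on independent randomness, which we include in every $\cF_t$. They are inherited without change. From generation $s$ on, we regard $X^i_t$ as a pair (trait, label), with $P_t$ acting on the trait only. Then \eqref{eq:law} and \eqref{eq:mean} remain valid for $t>s$. Let $p_t(\ell)=\mu_t(\ind_\ell)$ be the weighted frequency of label $\ell$.

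For $f:\mathsf A^n\to\R$ and $J\subset\{1,\dots,n\}$, let $f_J$ be obtained from $f$ by replacing every argument with index in $J$ by the argument with index $\min J$. Put
\[
\cL_\Lambda f=\sum_{|J|\ge2}\int_0^1z^{|J|-2}(1-z)^{n-|J|}\Lambda(dz)\,(f_J-f).
\]

\begin{lem}\label{lem:step}
For each $f$ there is a function $\Psi(p,y,\ell)$ such that, for $t>s$,
\[
\E[p_t^{\otimes n}(f)\mid\cF_{t-1}]-p_{t-1}^{\otimes n}(f)=\int\Psi\Big(p_{t-1},\frac{b_th_t(x)}N,\ell\Big)\mu_{t-1}P_t(dx,d\ell)+O(w_t^{3/2}).
\]
For probability vectors $p,p'$, $y>0$ and $b\in[1/2,2]$, it satisfies
\begin{gather}
|\Psi(p,y,\ell)|\le C(1\wedge y),\qquad|\Psi(p',by,\ell)-\Psi(p,y,\ell)|\le C(1\wedge y)\big(|p'-p|+|b-1|\big),\label{eq:Psi}\\
\sum_\ell p(\ell)\,\E[\Psi(p,x_t,\ell)]=p^{\otimes n}(\cL_{\Lambda_t}f).\label{eq:gen}
\end{gather}
\end{lem}

Both lemmas are proved in Appendix \ref{app}.

\section{A spinal approach for the interacting population}\label{sec:spine}

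We assume (H1)--(H3) and take $N$ large. Let $A_u\in\cF_{u-1}$ be the event that $S_v\ge1-1/L$ for all $v<u$, and that generation $v$ lies in $K_v$ for all $0\le v\le u-L$. Define $A_u^-\in\cF_{u-L}$ in the same way, with the condition on $S_v$ imposed only for $v\le u-L$. These events decrease with $u$, and $A_u\subset A_u^-\subset A_{u-L+1}$.

\subsection{The population with a spine}

Fix $t\in[0,T]$ and let $t_0=t-4L$. Under a new law $\hP$, the population evolves as before until generation $t_0$, where an individual $I_{t_0}$ is chosen according to the weights $\omega_{t_0}$. Let $\xi_{t_0}$ be its trait. In each later generation $u$, an individual $I_u$ with uniformly chosen index is a child of $I_{u-1}$, with trait $\xi_u$ drawn from $P_u(\xi_{u-1},\cdot)$. The other $N-1$ individuals are produced as usual from the whole previous generation. If $t_0<0$, we let $\xi$ be the typical lineage, and generation $0$ consists of $\xi_0$ and of $N-1$ independent draws from $F_0$.

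Under $\P$, an individual of generation $u$ has parent $j$ and trait in $dx$ with probability $\omega^j_{u-1}P_u(X^j_{u-1},dx)/(b_uh_u(x))$. The likelihood ratio of step $u$, including the choice of $I_u$, is therefore $y_u^{I_u}/\omega_{u-1}^{I_{u-1}}=S_u\,\omega_u^{I_u}/\omega_{u-1}^{I_{u-1}}$. The product telescopes. So for $u\ge t_0\vee0$ and bounded or nonnegative $\cF_u$-measurable variables $W(i)$,
\begin{equation}\label{eq:mto}
\E\Big[\sum_i\omega^i_uW(i)\Big]=\hE\Big[\frac{W(I_u)}{Z_u}\Big],\qquad Z_u=\prod_{t_0<v\le u}S_v .
\end{equation}
Note that $1/Z_{t-1}\le C$ on $A_t$, and $1/Z_{t-L}\le C$ on $A_t^-$.

We write $\hE^\xi$ for the expectation under $\hP$ given $\cF_{t_0}$, $I_{t_0}$ and the whole path $\xi$. This path is an autonomous Markov chain. Hence, under $\hP^\xi$ and given the previous generations, the $N-1$ individuals outside the spine are still independent with law \eqref{eq:law}. On $A_t^-$, generation $t_0$ lies in $K_{t_0}$ if $t_0\ge0$. Thus (H1) shows that, for any $\Xi\ge0$ vanishing outside $A_t^-$,
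\begin{equation}\label{eq:transfer}
\hE^\xi[\Xi]\le\Upsilon(\xi_{t-3L},\dots,\xi_t)\quad\Longrightarrow\quad\hE[\Xi]\le\E[\Upsilon]+\|\Upsilon\|_\infty\,\eps/T ,
\end{equation}
where $\E[\Upsilon]$ refers to the typical lineage.

The next bound holds whatever the path of the spine. Let
\[
\Theta_u=\ind_{A_u}\prod_{u-L<v<u}(1\wedge S_v),\qquad \hat w_v=\hE^\xi[\ind_{A_v}(1\wedge b_vx_v)],
\]
and observe that $\Theta_u\le\ind_{A_u}\le3\Theta_u$.

\begin{lem}\label{lem:first}
Let $t-2L\le u\le t$, and let $\psi\ge0$ be a function of the trait, which may depend on $\xi$. Then
\begin{equation}\label{eq:first}
\hE^\xi[\Theta_u\,\mu_{u-1}P_u\psi]\le\hE^\xi[\ind_{A_u^-}\,\mu_{u-L}P_{u-L,u}\psi]+\sum_{u-L<v<u}\hat w_v\,P_{v,u}\psi(\xi_v).
\end{equation}
Consequently
\begin{equation}\label{eq:apriori}
\hE^\xi[\ind_{A_u}b_u]\le CB_u,\qquad\hat w_u\le C(1\wedge B_ux_u).
\end{equation}
\end{lem}

\begin{proof}
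Put $\psi_v=P_{v,u}\psi$ and
\[
\vartheta_v=\ind_{A_u^-}\prod_{u-L<v'\le v}(1\wedge S_{v'})\ind_{\{S_{v'}\ge1-1/L\}}.
\]
Then $\vartheta_{u-L}=\ind_{A_u^-}$, $\vartheta_{u-1}=\Theta_u$ and $\vartheta_{v-1}\le\ind_{A_v}$. Since $(1\wedge S_v)\omega^i_v\le1\wedge y^i_v$, we have for $v\ge0$
\[
\vartheta_v\,\mu_v(\psi_v)\le\vartheta_{v-1}\Big((1\wedge b_vx_v)\psi_v(\xi_v)+\sum_{i\ne I_v}y^i_v\psi_v(X^i_v)\Big).
\]
By \eqref{eq:mean}, the last sum has conditional mean $(1-1/N)\mu_{v-1}(\psi_{v-1})$. For $v<0$ we simply have $\mu_v(\psi_v)=\mu_{v-1}(\psi_{v-1})$. Taking expectations and iterating gives \eqref{eq:first}.

Now take $\psi=1/h_u$. The first term on the right of \eqref{eq:first} is at most $2$ by (H1), and the sum is at most $B_u$ because $\hat w_v\le1$. This proves the first bound in \eqref{eq:apriori}, which implies the second.
\end{proof}

\subsection{Freezing the interaction}

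We now show that, on $\cE_t$, the population behaves like the infinite one just before generation $t$. Labels are either assigned in a generation $s\le t-L$, or absent, in which case $|\mathsf A|=1$ and $t\in[0,T]$ is arbitrary. Given $\eps'>0$, let $\Omega_t$ be the part of $A_t$ on which each of
\begin{equation}\label{eq:list}
\sum_{t-L<u<t}|S_u-1|,\quad|p_{t-1}-p_{t-L}|,\quad\sum_\ell\big|\mu_{t-1}(g_{t-1,t}\ind_\ell)-p_{t-L}(\ell)\big|,\quad|b_t-1|,\quad w_t
\end{equation}
is at most $\eps'$.

\begin{lem}\label{lem:lln}
There is a negligible $\eps'$, independent of $t$ and of the way labels are assigned, such that on $\cE_t$
\[
\hP^\xi(A_t^-\setminus\Omega_t)+\hE^\xi[b_t;A_t\setminus\Omega_t]\le C\eps'.
\]
\end{lem}

\begin{proof}
We work on $\cE_t$, under $\hP^\xi$.

\smallskip\noindent\textbf{Step 1:} Let $t-L<u\le t$ and $0\le\psi\le\bar g_{u,t}$. Then $P_{v,u}\psi\le\bar g_{v,t}$, so Lemma \ref{lem:first}, (H1) and (E1) give
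\begin{equation}\label{eq:sharp}
\hE^\xi[\Theta_u\,\mu_{u-1}P_u\psi]\le\hP^\xi(A_u^-)\,\pi_u(\psi)+CL\eps .
\end{equation}

\noindent\textbf{Step 2:} Let $t-L<u<t$ with $u\ge0$, and let $\psi$ be the integrand in (E2). By \eqref{eq:apriori}, \eqref{eq:sharp} and Markov's inequality, outside an event of probability $CL\eps^{1/3}$ we have on $A_u$
\[
b_u\le\eps^{-1/3}B_u,\qquad\mu_{u-1}P_u\psi\le\eps^{2/3}.
\]
These conditions are determined by $\cF_{u-1}$ and $\xi$. Suppose that they hold. Let $\varphi_u$ be one of the functions $\ind_\ell$ and $g_{u,t}\ind_\ell$, so that $\varphi_u\le\bar g_{u,t}$ and $P_u\varphi_u=\varphi_{u-1}$. In the sum $S_u\mu_u(\varphi_u)=\sum_iy^i_u\varphi_u(X^i_u)$, the term of the spine is at most $\eps^{2/3}$ by (E1). Lemma \ref{lem:sum} applies to the other terms, with $w\le\eps^{-1/3}\mu_{u-1}P_u\psi\le\eps^{1/3}$. Therefore, outside a further event of probability $C\eps^{1/12}$,
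\begin{equation}\label{eq:onestep}
\big|S_u\mu_u(\varphi_u)-(1-1/N)\mu_{u-1}(\varphi_{u-1})\big|\le2\eps^{1/12}
\end{equation}
for all these functions. For $u<0$ we have exactly $S_u\mu_u(\varphi_u)=\mu_{u-1}(\varphi_{u-1})$.

Summing \eqref{eq:onestep} over $\varphi_u=\ind_\ell$ gives $|S_u-1|\le C\eps^{1/12}<1/L$. On $A_t^-$ this implies $A_{u+1}$. Since $A_t^-\subset A_{t-L+1}$, induction shows that on $A_t^-$, outside an event of negligible probability, $A_t$ holds and the estimates above hold for every $u$. By (H1), $\mu_{t-L}(\varphi_{t-L})=p_{t-L}(\ell)+O(\eps)$ on $A_t^-$. Iterating \eqref{eq:onestep}, the first three quantities in \eqref{eq:list} are $O(L\eps^{1/12})$. The fourth is bounded by the third. In particular $w_t\le2\mu_{t-1}P_t(1\wedge h_t/N)$. By \eqref{eq:sharp} with $u=t$ and by (E3), this is at most $\sqrt\eps$ outside an event of probability $CL\sqrt\eps$. We conclude that $\hP^\xi(A_t^-\setminus\Omega_t)\le\eps'$ with $\eps'=\eps^{1/13}$.

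\smallskip\noindent\textbf{Step 3:} With $u=t$ and $\psi=1/h_t$, \eqref{eq:sharp} reads $\hE^\xi[\Theta_tb_t]\le\hP^\xi(A_t^-)+CL\eps$. On $\Omega_t$ we have $\Theta_tb_t\ge1-2\eps'$, so $\hE^\xi[\Theta_tb_t;\Omega_t]\ge\hP^\xi(A_t^-)-3\eps'$. Subtract, and use $\ind_{A_t}\le3\Theta_t$.
\end{proof}

\begin{prop}\label{prop:key}
The sum $\sum_{t=0}^T\E[\ind_{A_t}w_t^{3/2}]$ is negligible. If labels are assigned in generation $s$, then for each $f$ the sum
\[
\sum_{t=s+L}^T\Big|\E\big[\ind_{A_t}\big(p_t^{\otimes n}(f)-p_{t-1}^{\otimes n}(f)\big)\big]-\E\big[\ind_{A_t^-}\,p_{t-L}^{\otimes n}(\cL_{\Lambda_t}f)\big]\Big|
\]
is negligible, uniformly in $s$ and in the way labels are assigned.
\end{prop}

\begin{proof}
By \eqref{eq:transfer}, (H2) and (H3), a sum $\sum_t\hE|\Xi_t|$ is negligible as soon as each $\Xi_t$ vanishes outside $A_t^-$ and satisfies
\begin{equation}\label{eq:enough}
\hE^\xi|\Xi_t|\le C\sqrt{\eps'}\,(1\wedge x_t)+C(1\wedge B_tx_t)\ind_{\cE_t^c}.
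\end{equation}

By \eqref{eq:mto}, $\E[\ind_{A_t}w_t^{3/2}]=\hE[\Xi_t]$ with $\Xi_t=\ind_{A_t}\sqrt{w_t}\,(1\wedge b_tx_t)/Z_{t-1}$. On $\cE_t^c$, \eqref{eq:enough} follows from \eqref{eq:apriori}. On $\cE_t$ it follows from Lemma \ref{lem:lln} and the inequality $1\wedge b_tx_t\le(1+b_t)(1\wedge x_t)$. This proves the first claim.

For the second, let $\ell_*$ be the label of the spine and set
\[
\Xi'_t=\frac{\ind_{A_t}}{Z_{t-1}}\Psi(p_{t-1},b_tx_t,\ell_*),\qquad\Xi''_t=\frac{\ind_{A_t^-}}{Z_{t-L}}\Psi(p_{t-L},x_t,\ell_*).
\]
By Lemma \ref{lem:step} and \eqref{eq:mto}, the first expectation in the statement is $\hE[\Xi'_t]+O(\E[\ind_{A_t}w_t^{3/2}])$. By \eqref{eq:mto} at time $t-L$,
\[
\hE[\Xi''_t]=\E\Big[\ind_{A_t^-}\int\Psi\big(p_{t-L},h_t(x)/N,\ell\big)\,\mu_{t-L}P_{t-L,t}(dx,d\ell)\Big].
\]
By (H1) and \eqref{eq:gen}, this is the second expectation up to $O(\eps/T)$. It remains to check \eqref{eq:enough} for $\Xi_t=\Xi'_t-\Xi''_t$. By \eqref{eq:Psi}, $|\Xi_t|\le C\eps'(1\wedge x_t)$ on $\Omega_t$, and always $|\Xi_t|\le C\ind_{A_t}(1\wedge b_tx_t)+C\ind_{A_t^-}(1\wedge x_t)$. We conclude as before, by Lemma \ref{lem:lln} on $\cE_t$ and by \eqref{eq:apriori} on $\cE_t^c$.
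\end{proof}

\subsection{From labels to the genealogy}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
\textbf{Step 1:} Consider the first $t$ with $S_t<1-1/L$. By (H1), Lemma \ref{lem:sum} and Proposition \ref{prop:key},
\[
\P(A_T^c)\le o(1)+CL^4\sum_{t=0}^T\E[\ind_{A_t}w_t^2]\longrightarrow0 .
\]
Moreover $\E[\ind_{A_t}w_t]$, and hence $\E[\ind_{A_t}|S_t-1|]$, is negligible uniformly in $t$. When $S_t\ge1/2$ we have $(\omega^i_t)^2\le4(y^i_t\wedge(y^i_t)^2)$. Therefore
\begin{equation}\label{eq:distinct}
\max_{0\le t<T}\E\Big[\sum_i(\omega^i_t)^2\Big]\longrightarrow0 .
\end{equation}

\noindent\textbf{Step 2:} Assign labels in generation $s$, and let $\nu_t=\E[p_t^{\otimes n}]$. The sum $\sum_{s<u\le t}\ind_{A_u}(p_u^{\otimes n}(f)-p_{u-1}^{\otimes n}(f))$ telescopes, so it is bounded. On $A_T$ it equals $p_t^{\otimes n}(f)-p_s^{\otimes n}(f)$. Its first $L$ terms have total expectation $o(1)$, by Lemma \ref{lem:step} and Step 1. Since $\sum_u\Lambda_u(1)$ is bounded, Proposition \ref{prop:key} gives
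\[
\nu_t(f)=\nu_s(f)+\sum_{u=s+L}^t\nu_{u-L}(\cL_{\Lambda_u}f)+o(1)
\]
uniformly. The cumulated merger rates in (H2) are monotone in time with continuous limits, so they converge uniformly. Hence $\nu_t$ is asymptotically Lipschitz as a function of $t/T$, and every subsequential limit solves the linear differential equation $\nu'(f)=\nu(\cL_\Lambda f)$. Thus
\begin{equation}\label{eq:dual}
\E[p_t^{\otimes n}(f)]=\E\big[p_s^{\otimes n}\big(e^{(t-s)\cL_\Lambda/T}f\big)\big]+o(1),
\end{equation}
uniformly in $s\le t\le T$ and in the assignment of labels.

\smallskip\noindent\textbf{Step 3:} Let $s\le T-L$. By \eqref{eq:law}, the labels of the sample are independent given $\cF_{T-1}$, with law $\ell\mapsto\mu_{T-1}(g_{T-1,T}\ind_\ell)/b_T$. On $\Omega_T$ this law is $p_{T-L}+o(1)$. By \eqref{eq:mto}, Lemma \ref{lem:lln}, \eqref{eq:transfer} and (H3), $\P(A_T\setminus\Omega_T)\le C\hP(A_T\setminus\Omega_T)\to0$. So the labels of the sample have law $\E[p_{T-L}^{\otimes n}]+o(1)$.

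\smallskip\noindent\textbf{Step 4:} Give every individual of generations $t_1,\dots,t_k$ an independent uniform sign for each pair $\{i,i'\}\subset\{1,\dots,n\}$. Label each individual of generation $t_k$ by its own signs and those of its ancestors. Given a set $\mathcal S$ of couples $(j,\{i,i'\})$, let $f$ be the product, over $\mathcal S$, of the two signs with index $(j,\{i,i'\})$ in the $i$-th and $i'$-th arguments. Evaluated at $n$ individuals and averaged over the signs, $f$ is the indicator that, for each $(j,\{i,i'\})\in\mathcal S$, the $i$-th and $i'$-th individuals have the same ancestor in generation $t_j$. The probabilities of these events determine the joint law of the partitions.

Call a \emph{weighted sample} a family of independent draws according to the weights $\omega_t$. By \eqref{eq:dual} with $s=t_k$, the partitions of a weighted sample of generation $t\ge t_k$ can be generated as follows, up to an error $o(1)$ in law. Run the $\Lambda$-coalescent for a time $(t-t_k)/T$, and attach its blocks to a weighted sample of generation $t_k$. By \eqref{eq:distinct}, the members of this new sample are distinct with probability tending to one. Induction on $k$ and the Markov property of the coalescent identify the limit for weighted samples. Taking $t=T-L$, Step 3 gives the same limit for the uniform sample.

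\smallskip\noindent\textbf{Step 5:} Label an individual of generation $t$ by $1$ if its ancestral traits in generations $t-L,\dots,t$ belong to a given set $\Gamma$, and by $0$ otherwise. For $n=1$ we have $\cL_\Lambda=0$. By Steps 2 and 3, a sampled individual thus has label $1$ with probability $\E[p_t(1)]+o(1)$. By Step 1, $Z_t\to1$ in probability, and also in $L^1$ since $\E Z_t=1$. Finally $\E[Z_tp_t(1)]=\hP((\xi_{t-L},\dots,\xi_t)\in\Gamma)$ by \eqref{eq:mto}. By (H1) this differs by $o(1)$ from the same probability for the typical lineage. All errors are uniform in $t$ and $\Gamma$.
\end{proof}

\section{The typical lineage in a random environment}\label{sec:env}

We return to the moving optimum, in the coordinate of Proposition \ref{prop:gauss}, and take $L=\lceil\log^2N\rceil$ and $T=\lceil s_0N_e\rceil$. By \eqref{eq:Ne}, $\bE\Lambda_0(1)=1/N_e$, and $T=O(N)$ because $N/N_e$ increases with $N$. The estimates on $N_e$ below give $L/T\to0$.

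To prove Theorem \ref{thm:main}, it suffices to check (H1)--(H3) in $\bP$-probability, with $\Lambda$ equal to $s_0$ times the announced measure. Every subsequence then has a further subsequence along which Theorem \ref{thm:crit} applies almost surely. By stationarity and Markov's inequality, (H3) follows if
\begin{equation}\label{eq:H3}
\bP(\cE_0^c)\to0\qquad\text{and}\qquad N_e\,\bE[1\wedge B_0x_0;\cE_0^c]\ \text{ is negligible}.
\end{equation}
Likewise, the last bound in (H2) follows from $N_e\bE[1\wedge H/N]=o(L)$.

\subsection{Gaussian computations}

We first check (H1), with $K_u=\{|y|\le N^4\}$. By Markov's inequality, $|d_t|+|\bar\theta_t|\le N^3$ for all $0\le t\le T$ with probability tending to one. With probability tending to one, the initial deviations from $m_0$ and all mutations are smaller than $N$, and then all traits are $O(N^3)$. The density of $P_{u-L,u}(y,\cdot)$ with respect to $\pi$, at a point $y'$, has logarithm $O(r^L(1+y^2+y'^2))$. The measure $\bar g_{u,t}\pi$ is a sum of two Gaussian laws with means $O(N^3)$ and bounded variances. The integral in (H1) is therefore $O(r^LN^8)$, which is smaller than any negative power of $N$.

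Next, put $H_k=H\,g_{-k,0}(Y_{-k})$ and $H_\infty=H$, so that
\begin{equation}\label{eq:Bx}
B_0x_0=\frac1N\sum_{k=1}^L(H+H_k).
\end{equation}

\begin{lem}\label{lem:mom}
For $0<q\le\sqrt{1+r}$ and $1\le k\le\infty$,
\[
\bE[H_k^q\mid\theta]\le Ce^{\kappa_k(q)d_0^2},\qquad\text{where }\ 2\kappa_k(q)=\frac{rq(1+q)}{q+(1+r)/(1-r^{2k})}.
\]
For $k=\infty$ and $q=1$ there is equality, with $C=(1+r)/\sqrt{r(2+r)}$.
\end{lem}

\begin{proof}
Let $\rho=r^k$, $j=(1-\rho^2)/(1+r)$, $\lambda=2\kappa_k(q)/r$ and $W=\rho Y_{-k}-rd_0$. The function $1/h_0$ is proportional to $\exp((y-rd_0)^2/(2(1+r)))$. Given $\theta$ and $Y_{-k}$, the variable $Y_0-rd_0$ has law $\cN(W,1-\rho^2)$. Computing the conditional means of $1/h_0(Y_0)$ and $h_0(Y_0)^q$ gives
\[
\bE[H_k^q\mid\theta,Y_{-k}]=(1-j)^{-q/2}(1+qj)^{-1/2}\exp\Big(\frac{\lambda W^2}{2(r+\rho^2)}\Big).
\]
This settles the case $k=\infty$, where $\rho=0$. The condition on $q$ ensures $\lambda\le1$. Given $\theta$, the exponential then has mean
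\[
\Big(\frac{r+\rho^2}{r+(1-\lambda)\rho^2}\Big)^{1/2}\exp\Big(\frac{\lambda r^2d_0^2}{2(r+(1-\lambda)\rho^2)}\Big)\le Ce^{\lambda rd_0^2/2}.\qedhere
\]
\end{proof}

The next lemma describes histories of $(Y,d)$ on which $\cE_0$ holds. Let $R=\sqrt{2\log N}$.

\begin{lem}\label{lem:profile}
Suppose that $0<\chi\le r/(2+r)$ and $\lambda=1$, or that $\chi=0$ and $0<\lambda<1$. Put $Q_*=Q(\chi,1)$. There are $\delta,c>0$ with the following property for large $N$. Assume that for some real $z$ with $Q_*z^2\le1$, and some numbers $\varrho_k$ with $\varrho_0=1$ and $|\varrho_k|\vee|\varrho_k-r^k|\le\lambda$ for $k\ge1$, we have
\[
|Y_{-k}/R-r^k\chi z|\le\delta,\qquad|d_{-k}/R-\varrho_kz|\le\delta\qquad(0\le k\le3L).
\]
Then (E1) and (E2) hold at $t=0$ with $\eps=N^{-c}$. If $\chi>0$, so does (E3).
\end{lem}

\begin{proof}
We have $Q_*=a+2a\chi-(1-a)\chi^2$ and $(2-a)\chi\le a$, and $Q(\cdot,1)$ increases strictly on $[0,r]$. In both cases it follows that
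\begin{equation}\label{eq:gap}
0<Q(r\chi,\lambda)<Q_*,\qquad\chi^2+a\lambda^2<Q_* .
\end{equation}
Write $X\lesssim N^\nu$ for $X\le N^{\nu+C\delta+o(1)}$. Let $u=-k$ with $1\le k<2L$, and put $\nu=Q(r^k\chi,\varrho_k)z^2$. Then $-\chi^2z^2\le\nu\le Q(r\chi,\lambda)z^2$. By \eqref{eq:gbound} and the homogeneity of $Q$, for $1\le j\le L$,
\[
h_u(Y_u)\lesssim N^{\nu},\qquad g_{u-j,u}(Y_{u-j})\lesssim N^{-r^{2j}\nu},\qquad g_{u,0}(Y_u)\lesssim N^{-r^{2k}Q_*z^2}\le1 .
\]
Hence $B_u\lesssim N^{\max(-\nu,0)}\le N^{\chi^2z^2}$, and the left side of (E1) is $\lesssim N^{\max(\nu,0)-1}$. By \eqref{eq:gap}, this gives (E1) for small $\delta$.

With $g=g_{u,0}$, the left side of (E2) is at most
\[
4\int(1\wedge B_uh_u/N)\,d\pi+4\int(1\wedge B_uh_ug/N)\,g\,d\pi .
\]
Both $h_u(y)$ and $h_u(y)g(y)$ are at most $a^{-1/2}e^{a(y+d_u)^2/2}$. Except with probability $2N^{-a\delta^2}$, $y$ lies within $\delta R$ of $0$ under $\pi$, and within $\delta R$ of $-r^kd_0$ under $g\pi$. On these ranges the two integrands are $\lesssim N^{(\chi^2+a\lambda^2)z^2-1}$. So \eqref{eq:gap} gives (E2). In the same way $h_0(y)/N\lesssim N^{az^2-1}$ for $|y|\le\delta R$, which gives (E3) when $\chi>0$, since then $a<Q_*$.
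\end{proof}

Taking $z=0$, $\varrho_k=r^k$ and any admissible $\chi>0$, we obtain $\delta,c>0$ such that, whenever $\eps\ge N^{-c}$,
\begin{equation}\label{eq:typical}
\bP(\cE_0^c)\le CL\big(N^{-\delta^2}+\bP(|d_0|>\delta R)\big).
\end{equation}
This tends to $0$ in all three regimes, and it is $O(N^{-c})$ in (i) and (ii). In these two cases we take $\eps=N^{-c}$ with $c$ small.

\subsection{Mild fluctuations: Kingman's coalescent}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We have $\kappa_k\le\kappa_\infty$ and $\kappa_\infty(1)=r/(2+r)$. By Lemma \ref{lem:mom}, the $H_k$ are thus bounded in $L^q(\bP)$ for some $q>1$. H\"older's inequality, \eqref{eq:Bx} and \eqref{eq:typical} give $\bE[B_0x_0;\cE_0^c]\le CLN^{-1-c}$, hence \eqref{eq:H3}.

By dominated convergence $N/N_e\to\bE H$, whose value is given by Lemma \ref{lem:mom}, and $N_e\bE[1\wedge H/N]$ is bounded. For continuous $\varphi$, $N\Lambda_t(\varphi)\to\varphi(0)\pi(h_t)$ in $L^1(\bP)$, uniformly in $t$ by stationarity. The ergodic theorem for $\pi(h_t)$ now gives (H2) with $\Lambda=s_0\delta_0$.
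\end{proof}

\subsection{Gaussian fluctuations: the Beta-coalescents}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The variable $e^{\kappa d_0^2}$ is integrable when $2\kappa V<1$. So (i) applies if $V<V_c$. Let $V\ge V_c$ and $q=\alpha-1\in(0,1]$. Equation \eqref{eq:alpha} says that $2V\kappa_\infty(q)=1$.

\smallskip\noindent\textbf{Step 1: the tail of $H$.} Put $\chi=qr/(1+r+q)\le r/(2+r)$. Expanding both sides shows that
\[
y^2+\frac{d^2}V-qQ(y,d)=\frac{1+r+q}{1+r}\,(y-\chi d)^2 .
\]
The variables
\[
W_1=\frac{V\chi Y_0+d_0}{\sqrt{V(1+V\chi^2)}},\qquad W_2=\frac{Y_0-\chi d_0}{\sqrt{1+V\chi^2}}
\]
are independent Gaussian variables of variance one, and $W_1^2+W_2^2=Y_0^2+d_0^2/V$. Hence, for some $c_1>0$,
\begin{equation}\label{eq:diag}
qQ(Y_0,d_0)=W_1^2-c_1W_2^2 .
\end{equation}
So $H$ is the product of $e^{W_1^2/(2q)}$ and of an independent, positive and bounded variable. Such a factor multiplies a regularly varying tail, asymptotically, by a positive constant \cite{Breiman}. Thus
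\[
\bP(H>x)\sim C\,x^{-q}(\log x)^{-1/2}\exp\big(|\bE W_1|\sqrt{2q\log x}\big),
\]
where $\bE W_1$ is a positive multiple of $\bar\Delta$. This tail is regularly varying with index $-q$.

If $q<1$, then $\bP(H/N\in dx)/\bP(H>N)\to qx^{-1-q}dx$ away from $0$. Karamata's theorem \cite{BGT}, in the form $\bE[H;H\le x]\sim\frac q{1-q}x\bP(H>x)$, controls the neighbourhood of $0$. For continuous $\varphi$ we obtain
\[
\frac{\bE\Lambda_0(\varphi)}{\bP(H>N)}\to q\int_0^\infty\varphi\Big(\frac x{1+x}\Big)\frac{x^{-q}\,dx}{(1+x)^2}=q\int_0^1\varphi(z)\,z^{1-\alpha}(1-z)^{\alpha-1}dz .
\]
This gives the equivalent of $N_e$, and $N_e\bE\Lambda_0\to\mathrm{Beta}(2-\alpha,\alpha)$. If $q=1$, then $\bE[H;H\le x]$ tends to infinity, is slowly varying, and is of larger order than $x\bP(H>x)$. Hence $N/N_e\sim\bE[H;H\le N]$ and $N_e\bE\Lambda_0\to\delta_0$. In both cases $N_e=N^{q+o(1)}$ and $N_e\bE[1\wedge H/N]$ is bounded.

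\smallskip\noindent\textbf{Step 2: the history before a merger.} The residuals $Y_{-k}-r^kY_0$ and $d_{-k}-\varrho_kd_0$ are Gaussian, with bounded means and variances, and they are independent of $(W_1,W_2)$. Suppose that $|W_1|\le(\sqrt q+\delta')R$, and that $W_2$ and all residuals with $k\le3L$ are at most $\delta'R$ in absolute value. By \eqref{eq:diag}, $(Y_0,d_0)/R$ is then within $C\delta'$ of a point $(\chi z,z)$ with $Q_*z^2\le1$. By \eqref{eq:corr}, $|\varrho_k-r^k|\le1$. For small $\delta'$, Lemma \ref{lem:profile} shows that $\cE_0$ holds.

The condition on $W_1$ fails with probability $O(N^{-q-c})$. The other conditions fail with probability $O(N^{-c})$, independently of $W_1$. Since $H\le Ce^{W_1^2/(2q)}$ and $\bE[1\wedge(e^{W_1^2/(2q)}/N)]=N^{-q+o(1)}$, there is $c_2>0$ such that
\begin{equation}\label{eq:bad}
\bE[1\wedge H/N;\cE_0^c]\le CN^{-q-c_2}.
\end{equation}

We extend this bound to the $H_k$. Except with probability $O(N^{-2})$ we have $Y_{-k}^2+d_0^2\le C\log N$. By \eqref{eq:gbound} there is then a fixed $k_0$ such that $H_k\le N^{c_2/2}H$ if $k>k_0$, and \eqref{eq:bad} applies. If $k\le k_0$, then $2V\kappa_k(q)<1$, so Lemma \ref{lem:mom} gives $\bE H_k^{q'}<\infty$ for some $q'>q$. We then use $1\wedge H_k/N\le(H_k/N)^q$, H\"older's inequality and \eqref{eq:typical}. In both cases $\bE[1\wedge H_k/N;\cE_0^c]\le CN^{-q-c}$, uniformly in $k$. With \eqref{eq:Bx}, this proves \eqref{eq:H3}.

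\smallskip\noindent\textbf{Step 3: averaging over the environment.} Let $\varphi:[0,1]\to[0,1]$ be smooth, and write $\Lambda_t(\varphi)\wedge\eps=\Gamma(d_t)$. We have $\Lambda_t(\varphi)\le\pi(1\wedge h_t/N)$, so (E3) fails whenever $\Lambda_t(\varphi)>\eps$. Therefore
\begin{equation}\label{eq:trunc}
\bE\sum_{t=0}^T\big(\Lambda_t(\varphi)-\Gamma(d_t)\big)\le(T+1)\,\bE[1\wedge x_0;\cE_0^c]\to0 .
\end{equation}
For a Gaussian pair with correlation $\varrho_k$, Gebelein's inequality \cite{Gebelein} states that $|\mathrm{Cov}(\Gamma(d_0),\Gamma(d_k))|\le|\varrho_k|\,\mathrm{Var}\,\Gamma(d_0)$. Here $\mathrm{Var}\,\Gamma(d_0)\le\eps/N_e$. By \eqref{eq:corr}, the variance of $\sum_{t\le sT}\Gamma(d_t)$ is $O(\eps)$. Together with Step 1, this proves (H2).
\end{proof}

\subsection{Heavier shocks: the Bolthausen--Sznitman coalescent}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
By symmetry we may assume $\bar\Delta\ge0$. Let $\gamma'=\gamma/(\gamma-1)$, let $\|\cdot\|$ be the norm of $\ell^{\gamma'}(\Z)$, and put $\mathbf r_k=(r^{|i+k|})_{i\in\Z}$.

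\smallskip\noindent\textbf{Step 1: the law of $d_0$.} Let $\zeta_i=(\Delta_i-\bar\Delta)/\beta$. By Laplace's method, $\log\bE e^{u\zeta_0}$ is equivalent at infinity to $\sup_x(ux-|x|^\gamma)=c_\gamma|u|^{\gamma'}$. For any $\eta>0$ it is thus at most $(1+\eta)c_\gamma|u|^{\gamma'}+C_\eta|u|$ on $\R$. Chernoff's bound gives, as $x\to\infty$,
\begin{equation}\label{eq:chernoff}
\bP\Big(\sum_ie_i\zeta_i>x\Big)\le\exp\big(-(1-o(1))(x/\|e\|)^\gamma\big),
\end{equation}
uniformly over nonzero sequences $e$ in a bounded subset of $\ell^1$. For $e=\mathbf r_0$ the exponent is sharp. To see this, require $\zeta_i>xe_i^{\gamma'-1}/\sum_{|i'|\le m}e_{i'}^{\gamma'}$ for $|i|\le m$, require the rest of the sum to be nonnegative, and take $m$ large. Hence
\[
-\log\bP(\pm d_0>x)\sim c_0x^\gamma,\qquad c_0=\Big(\frac{\sqrt{1-r^2}}{\beta\|\mathbf r_0\|}\Big)^\gamma .
\]
Log-concavity is preserved by convolution \cite{Prekopa} and by weak limits. So $d_0$ has a density $e^{-J}$, with $J$ convex and symmetric about $\bE d_0\ge0$. For large $x$, convexity gives
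\begin{equation}\label{eq:mills}
e^{-J(\pm(x+1))}\le\bP(\pm d_0>x)\le e^{-J(\pm x)}.
\end{equation}
Thus $J(x)\sim c_0|x|^\gamma$ as $|x|\to\infty$. By convexity again, its right derivative satisfies $|J'(x)|\sim\gamma c_0|x|^{\gamma-1}$.

\smallskip\noindent\textbf{Step 2: the tail of $H$.} Conditioning on $Y_0$, the density of $\log H$ at a large point $l$ is
\begin{equation}\label{eq:dens}
\mathsf p(l)=\sum_\pm\bE\Big[\frac{e^{-J(\pm U-Y_0)}}{aU}\Big],\qquad U=\Big(\frac{2l+\log a+Y_0^2}a\Big)^{1/2}.
\end{equation}
Here $|Y_0|\le\sqrt a\,U$ and $\partial_lU=1/(aU)$. The logarithmic derivative of the integrand is therefore $O(U^{\gamma-2})$, which tends to $0$ as $l\to\infty$, uniformly in $Y_0$. It follows that $\mathsf p(l)=e^{-o(l)}$ and $\mathsf p(l+s)/\mathsf p(l)\to1$, and that this ratio is at most $e^{|s|/2}$ when $l$ and $l+s$ are large. By dominated convergence,
\[
\frac{\bE\Lambda_0(\varphi)}{\mathsf p(\log N)}\to\int_\R\varphi\Big(\frac{e^s}{1+e^s}\Big)\frac{e^s\,ds}{(1+e^s)^2}=\int_0^1\varphi(z)\,dz .
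\]
So $1/N_e\sim\mathsf p(\log N)$, and $N_e\bE\Lambda_0$ converges to the uniform law. Conditioning on $Y_0$ and using \eqref{eq:mills}, we also get $\bP(H>N)\le CR\,\mathsf p(\log N)+\bP(|Y_0|>R)$. Hence $N_e\bE[1\wedge H/N]=O(R)=o(L)$.

\smallskip\noindent\textbf{Step 3: the largest excursions.} Put $D=R/\sqrt a$ and $j=J'(D)$, which is of order $(\log N)^{(\gamma-1)/2}$. Restrict \eqref{eq:dens}, at $l=\log N$, to $Y_0\in[j,j+1]$. There $U-Y_0=D-(1+o(1))j$, so $J(U-Y_0)=J(D)-(1+o(1))j^2$. Therefore
\begin{equation}\label{eq:upper}
\log N_e\le J(D)-(1/2-o(1))j^2 .
\end{equation}
By \eqref{eq:mills}, $\bP(|d_0|>D-j/4)\le\exp(-J(D)+(1/4+o(1))j^2)$. For large $N$ this yields
\begin{equation}\label{eq:large}
N_e\,\bP(|d_0|>D-j/4)\le e^{-j^2/5}.
\end{equation}
Take $\eps=e^{-j^2/200}$, which is negligible. If $|d_0|\le D-j/4$ and $|y|\le j/8$, then $h_0(y)/N\le Ce^{-ajD/16}$. So (E3) holds when $|d_0|\le D-j/4$.

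\smallskip\noindent\textbf{Step 4: the history before a merger.} By strict convexity of the norm, $\|\mathbf r_0+\mathbf r_k\|<2\|\mathbf r_0\|$ for $k\ge1$, and the left side tends to $2^{1/\gamma'}\|\mathbf r_0\|$. We can thus choose $\lambda\in[(1+r)/2,1)$ with $\sup_{k\ge1}\|\mathbf r_0+\mathbf r_k\|<2\lambda\|\mathbf r_0\|$. Let $\iota=(1-r)/2$. Since both sequences are positive, for some small $\eta>0$ and all $k$,
\[
\|\mathbf r_0-\eta\mathbf r_k\|\le(1+\eta^{\gamma'})^{1/\gamma'}\|\mathbf r_0\|<(1+\eta\iota)\|\mathbf r_0\|.
\]
Apply \eqref{eq:chernoff} to $\pm(d_0+d_{-k})$ and to $\pm(d_0-\eta d_{-k})$. For small $\delta'>0$, uniformly in $k\ge1$,
\begin{equation}\label{eq:shape}
\bP\big(|d_0|\ge(1-\delta')D,\ \mathrm{sgn}(d_0)\,d_{-k}\notin[-\iota D,\lambda D]\big)\le e^{-(1+c)c_0D^\gamma}.
\end{equation}

Choose $\delta''>0$ much smaller than $\delta'$. Discard the events in \eqref{eq:large} and \eqref{eq:shape} and the events $\{|Y_{-k}|>\delta''R\}$, for $k\le3L$. By \eqref{eq:upper}, their total probability multiplied by $N_e$ is negligible. Two cases remain.
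\begin{itemize}
\item If $|d_0|<(1-\delta')D$, then \eqref{eq:gbound} gives $B_0x_0\le CLN^{\delta''^2+(1-\delta'+\delta'')^2-1}\le N^{-c}$, while $N_e=N^{o(1)}$.
\item Otherwise Lemma \ref{lem:profile} applies with $\chi=0$, $z=\mathrm{sgn}(d_0)/\sqrt a$ and $\varrho_k=d_{-k}/(zR)\in[-\iota,\lambda]$ for $k\ge1$, because $\iota+r\le\lambda$. With Step 3, $\cE_0$ holds.
\end{itemize}
This proves \eqref{eq:H3}. The first case also gives $1/N_e\le CN^{-c}+\bP(|d_0|\ge(1-\delta')D)$ for every small $\delta'$. Together with \eqref{eq:upper},
\[
\log N_e\sim c_0D^\gamma=c_0(2/a)^{\gamma/2}(\log N)^{\gamma/2}.
\]

\noindent\textbf{Step 5: averaging over the environment.} Define $\Gamma$ as in the Gaussian case, so that \eqref{eq:trunc} holds. Since $\partial_dQ(y,d)=2a(y+d)$, we have $|\Gamma(d)-\Gamma(d')|\le C(1+|d|+|d'|)|d-d'|$. Keeping only the terms $|k|\le L$ in the series defining $d_t$ therefore changes $\sum_{t\le sT}\Gamma(d_t)$ by $O(Tr^L)=o(1)$ in $L^1$. The new summands are $2L$-dependent and lie in $[0,\eps]$, and their sum has bounded mean. The variance of the sum is thus $O(L\eps)$. Together with Step 2, this proves (H2).
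\end{proof}

In each regime, the last assertion of Theorem \ref{thm:main} follows from the last assertion of Theorem \ref{thm:crit} and from Proposition \ref{prop:gauss}.

\appendix
\section{Estimates for one generation: proofs of Lemmas \ref{lem:sum} and \ref{lem:step}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
The sum of the $\zeta_i\ind_{\{\zeta_i\le1\}}$ has variance at most $w$, and the sum of the $\zeta_i\ind_{\{\zeta_i>1\}}$ has mean at most $w$. Hence $\E|S-\E S|\le\sqrt w+2w$. Since $e^{-x}-1+x\le x\wedge x^2$ for $x\ge0$, we have $\E e^{-\lambda(S-\E S)}\le e^{\lambda^2w}$ for $\lambda\ge1$. With $\lambda=w^{-1/2}$ this gives $\P(S\le\E S-\delta)\le e^{1-\delta/\sqrt w}\le Cw^2/\delta^4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
We use Lindeberg's replacement method. Let $|\cdot|$ be the $\ell^1$ norm on $\R_+^{\mathsf A}$. Define $\Phi(e)=(e/|e|)^{\otimes n}(f)$ for $|e|\ge1/2$, and extend it to $\R_+^{\mathsf A}$ with a smooth cut-off vanishing near $0$. Then $\Phi$ and all its derivatives are bounded. So the remainder
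\[
\mathcal R(e,\zeta)=\Phi(e+\zeta)-\Phi(e)-\zeta\cdot\nabla\Phi(e)
\]
and its gradient in $e$ are $O(|\zeta|\wedge|\zeta|^2)$. Set $\Psi(p,y,\ell)=\mathcal R(p,y\delta_\ell)/y$. As $y\,\partial_y\Psi=\partial_\ell\Phi(p+y\delta_\ell)-\partial_\ell\Phi(p)-\Psi=O(1\wedge y)$, we obtain \eqref{eq:Psi}.

By homogeneity $p\cdot\nabla\Phi(p)=0$. With $z=y/(1+y)$, it follows that
\[
\sum_\ell p(\ell)\Psi(p,y,\ell)=\frac1y\sum_\ell p(\ell)\big(\Phi((1-z)p+z\delta_\ell)-\Phi(p)\big)=\frac1y\sum_{|J|\ge2}z^{|J|}(1-z)^{n-|J|}\,p^{\otimes n}(f_J-f).
\]
Since $z^2/y=y/(1+y)^2$, this gives \eqref{eq:gen}.

Now condition on $\cF_{t-1}$, and write $p=p_{t-1}$ and $w=w_t$. Let $\ell^i$ be the label of individual $i$ of generation $t$. The vectors $\zeta_i=y^i_t\delta_{\ell^i}$ are independent and identically distributed, with mean $p/N$. Jensen's inequality for $y^2/(1+y)\le y\wedge y^2$ gives $w\ge1/(N+1)$. Let $U_k=\sum_{i<k}\zeta_i+(N-k)p/N$. It is independent of $\zeta_k$, and $\E|U_k-p|\le C\sqrt w$ by Lemma \ref{lem:sum}. Replacing $p/N$ by $\zeta_k$, one index at a time,
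\begin{align*}
\E\,\Phi\Big(\sum_i\zeta_i\Big)-\Phi(p)&=\sum_{k=1}^N\E\big[\mathcal R(U_k,\zeta_k)-\mathcal R(U_k,p/N)\big]\\
&=N\,\E\big[\mathcal R(p,\zeta_1)\big]-N\,\mathcal R(p,p/N)+O(w^{3/2}).
\end{align*}
By homogeneity $\mathcal R(p,p/N)=0$, and by \eqref{eq:mean} the first term is the integral in the statement. Finally $\Phi(\sum_i\zeta_i)=p_t^{\otimes n}(f)$ unless $S_t<1/2$, an event of probability $O(w^2)$ by Lemma \ref{lem:sum}.
\end{proof}

\end{document}
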